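\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Col}{\mathcal{C}}
\DeclareMathOperator{\mad}{mad}

\title{Kempe Equivalent List Colorings\\ Below the Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Kempe change} swaps two colors on one component of the subgraph that they induce. A graph is \emph{$L$-swappable} if it has an $L$-coloring and any two of its $L$-colorings are joined by Kempe changes that respect the lists $L$. Lists arise naturally when one colors a box in $\Z^d$ with $q$ colors and prescribes the colors outside the box. Alon, Brice\~no, Chandgotia, Magazinov and Spinka asked for which $q$ and $d$ the resulting colorings are connected by Kempe changes, and for which $q$ and $d$ they are connected by changes of bounded range. We answer both questions for all $d\ge2$ and $q\ge3$. Kempe changes suffice in all boxes if and only if $q=3$ or $q>3d/2+1$. They suffice in all large boxes if and only if $q=3$ or $q\ge d+2$, and this is also the condition for changes of bounded range to suffice.

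The proof uses a topological argument that has consequences for general graphs. We obtain a Kempe version of the Alon--Tarsi theorem for orientations without directed odd cycles. We also show that every $r$-colorable graph $G$ is $L$-swappable when all lists have more than $\left(1-\frac{1}{2r-2}\right)\mad(G)+1$ colors.
\end{abstract}

\section{Introduction}

In a \emph{reconfiguration problem} we are given a set of solutions and a rule for modifying them, and we ask whether the rule can lead from any solution to any other. For graph colorings, the oldest such rule is that of Kempe. All colorings in this paper are proper. An \emph{$(a,b)$-chain} of a coloring is a component of the subgraph induced by the vertices colored $a$ or $b$, and a \emph{Kempe change} swaps $a$ and $b$ on one such chain. The Wang--Swendsen--Koteck\'y algorithm~\cite{WSK} of statistical physics samples colorings by random Kempe changes. It is ergodic precisely when these changes connect all colorings; see~\cite{BBFJ,mohar} for results on this question.

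Let $L$ give each vertex $v$ of a finite graph $G$ a finite nonempty list $L(v)$ of colors. An \emph{$L$-coloring} is a coloring $\varphi$ with $\varphi(v)\in L(v)$ for all $v$. A Kempe change is \emph{$L$-valid} if it leads from an $L$-coloring to an $L$-coloring, and two $L$-colorings are \emph{$L$-equivalent} if a sequence of $L$-valid changes joins them. Following Cranston and Mahmoud~\cite{CM}, we call $G$ \emph{$L$-swappable} if its $L$-colorings form exactly one equivalence class. We call $G$ \emph{$k$-swappable} if this holds whenever all lists have size at least $k$.

Two general criteria for swappability are known. The first is the list version, given in~\cite{CM}, of a lemma of Las Vergnas and Meyniel~\cite{LVM}. The second continues the work of~\cite{BBFJ,CM,FJP} on regular graphs. Chakraborty, Feghali and Mahmoud~\cite{CFM} conjectured it and proved it for $4$-connected graphs, and Wang~\cite{wang} recently proved it in full.

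\begin{theorem}[\cite{CFM,CM,LVM,wang}]\label{thm:known}
A graph $G$ is $L$-swappable in each of the following cases.
\begin{enumerate}[(i)]
\item The vertices can be ordered so that each vertex $v$ has fewer than $|L(v)|$ earlier neighbors.
\item $G$ is $3$-connected, $G$ is neither complete nor the triangular prism, and $|L(v)|\ge\deg(v)$ for every vertex $v$.
\end{enumerate}
\end{theorem}

We are interested in lists that are too short for both criteria. The basic example comes from boundary conditions. Let $\Lambda$ be a finite subset of the lattice $\Z^d$, viewed as an induced subgraph, and let $x$ be a $q$-coloring of $\Z^d$. Write $\Col(x,\Lambda)$ for the set of $q$-colorings of $\Z^d$ that agree with $x$ outside $\Lambda$. For $v\in\Lambda$, let $L_x(v)$ consist of the colors that $x$ does not use on the neighbors of $v$ outside $\Lambda$. Then $\Col(x,\Lambda)$ can be identified with the set of $L_x$-colorings of $\Lambda$, and the $L_x$-valid changes are the Kempe changes of $\Z^d$ whose chains lie inside $\Lambda$. We say that $\Lambda$ is \emph{$q$-ergodic} if it is $L_x$-swappable for every $q$-coloring $x$ of $\Z^d$. For the box $[n]^d=\{1,\dots,n\}^d$, Theorem~\ref{thm:known} gives $q$-ergodicity when $q\ge2d+1$, and also when $q=2d$ and $d\ge3$.

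Alon, Brice\~no, Chandgotia, Magazinov and Spinka~\cite{ABCMS} showed that the lists $L_x$ on a large box become flexible much earlier: for $q\ge d+2$, every coloring of the boundary extends to the box. They asked for which $q$ and $d$ all boxes are $q$-ergodic~\cite[Question~5.4]{ABCMS}. They also asked which pairs $(q,d)$ have the \emph{generalized boundary pivot property}~\cite[Question~5.3]{ABCMS}. This means that there is an $N$ such that, for all $n$ and $x$, any two members of $\Col(x,[n]^d)$ are joined by a sequence in $\Col(x,[n]^d)$ whose consecutive terms differ only inside a translate of $[N]^d$. They noted that this property holds for $q=3$ and for $q\ge d+2$, and they knew of no pair for which either property fails. Our main result answers both questions.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $q\ge3$.
\begin{enumerate}[(a)]
\item The box $[n]^d$ is $q$-ergodic for every $n\ge1$ if and only if $q=3$ or $q>3d/2+1$.
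\item If $q=3$ or $q\ge d+2$, then $[n]^d$ is $q$-ergodic for every $n\ge d+1$. Otherwise $[n]^d$ is $q$-ergodic for no $n\ge2$.
\item The pair $(q,d)$ has the generalized boundary pivot property if and only if $q=3$ or $q\ge d+2$.
\end{enumerate}
Moreover, for $q\ge d+2$ there is a constant $K=K(q,d)$ such that, for all $n\ge d+1$ and all $x$, any two members of $\Col(x,[n]^d)$ are joined by at most $Kn^d$ valid Kempe changes, each on a chain with at most $K$ vertices.
\end{theorem}

The method behind Theorem~\ref{thm:main} also applies to graphs that are not bipartite. Alon and Tarsi~\cite{AT} proved that $G$ has an $L$-coloring if it has an orientation without directed odd cycles in which $|L(v)|\ge\deg^+(v)+1$ for all $v$. We show that one further color in each nontrivial strong component makes all these colorings equivalent.

\begin{theorem}\label{thm:orient}
Let $D$ be an orientation of $G$ without directed odd cycles, and let $|L(v)|\ge\deg^+_D(v)+1$ for every vertex $v$. If every strong component of $D$ with at least two vertices contains a vertex $v$ with $|L(v)|\ge\deg^+_D(v)+2$, then $G$ is $L$-swappable.
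\end{theorem}

When $D$ is acyclic, this is Theorem~\ref{thm:known}(i). The further color cannot be dispensed with, since even cycles are not $2$-swappable~\cite[Example~1]{CM}.

Let $\mad(G)$ be the maximum average degree of a subgraph of $G$. By Theorem~\ref{thm:known}(i), $G$ is $k$-swappable for all $k>\mad(G)$. For graphs of bounded chromatic number we improve this by a constant factor.

\begin{theorem}\label{thm:mad}
Let $r\ge2$. Every $r$-colorable graph $G$ is $k$-swappable for every integer
\[
k>\Bigl(1-\frac{1}{2r-2}\Bigr)\mad(G)+1 .
\]
\end{theorem}

As far as we know, this is new for $r\ge3$ even for ordinary $k$-colorings. Bradshaw and Zeng~\cite{BZ} proved a bound of similar shape for the existence of list colorings, in terms of the maximum degree. For existence, a lemma of Kierstead and Rabern~\cite{KR} yields the better factor $1-1/r$. We expect the same factor for swappability, but we have not been able to prove this for any $r\ge3$.

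\begin{conjecture}
Every $r$-colorable graph $G$ is $k$-swappable for every integer $k>(1-1/r)\mad(G)+1$.
\end{conjecture}

Section~\ref{sec:lem} contains the lemmas on which all three theorems rest. We outline the proof of Theorem~\ref{thm:main} in Section~\ref{sec:idea} and carry it out in Section~\ref{sec:main}. Theorems~\ref{thm:orient} and~\ref{thm:mad} are proved in Section~\ref{sec:general}.

\section{Key lemmas}\label{sec:lem}

For a set $S$ of vertices, $e(S)$ denotes the number of edges with both ends in $S$. The graph with no vertices is regarded as swappable. We need two classical facts about orientations.

\begin{lemma}[\cite{hakimi,AT}]\label{lem:classical}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item If $g\colon V(G)\to\Z$ satisfies $\sum_{v\in S}g(v)\ge e(S)$ for all $S\subseteq V(G)$, then $G$ has an orientation with $\deg^+(v)\le g(v)$ for all $v$.
\item If $G$ has an orientation without directed odd cycles in which $|L(v)|\ge\deg^+(v)+1$ for all $v$, then $G$ has an $L$-coloring.
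\end{enumerate}
\end{lemma}

We will produce Kempe changes by means of the following observation.

\begin{lemma}\label{lem:two}
Let $\varphi$ and $\psi$ be $L$-colorings of $G$, and let $a,b$ be colors. If every vertex $v$ satisfies $\varphi(v)=\psi(v)$ or $\{\varphi(v),\psi(v)\}=\{a,b\}$, then $\varphi$ and $\psi$ are $L$-equivalent.
\end{lemma}

\begin{proof}
The two colorings have the same $(a,b)$-chains. Since a chain is connected, $\varphi$ and $\psi$ are either equal or opposite on it. Swap the chains on which they are opposite, one at a time. Each intermediate coloring agrees at every vertex with $\varphi$ or with $\psi$, so it is an $L$-coloring.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{lem:key}
Let $G$ be a bipartite graph and $L$ a list-assignment such that
\begin{equation}\label{eq:sparse}
\sum_{v\in S}\bigl(|L(v)|-1\bigr)>e(S)\qquad\text{for every $S\subseteq V(G)$ with $e(S)>0$.}
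\end{equation}
Then $G$ is $L$-swappable.
\end{lemma}

The same count appears in~\cite[Sections~2 and~3]{ABCMS}, where it is used to find one coloring and one valid Kempe change. To obtain equivalence of all colorings, we embed them in a connected space $X$ on which the equivalence class is a locally constant function. In the language of~\cite{MS}, $X$ is the tropical prevariety of the bilinear equations that define orthogonal representations~\cite{LSS}. We prove that $X$ is connected by studying its complement. This idea comes from the proof of the Lefschetz hyperplane theorem by Andreotti and Frankel~\cite{AF}; see also~\cite{AB} for tropical theorems of this kind. No algebraic geometry is needed below.

We write $H^i_c$ for sheaf cohomology with compact supports and rational coefficients. The following standard properties hold for locally compact metric spaces; see~\cite[Chapter~III]{iversen}.
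\begin{itemize}
\item[(C1)] For open sets $U$ and $U'$, the sequence $H^j_c(U)\oplus H^j_c(U')\to H^j_c(U\cup U')\to H^{j+1}_c(U\cap U')$ is exact. If $U$ and $U'$ are disjoint, then $H^j_c(U\cup U')\cong H^j_c(U)\oplus H^j_c(U')$.
\item[(C2)] If $X$ is closed in a compact space $\Omega$, then $H^0(\Omega)\to H^0(X)\to H^1_c(\Omega\setminus X)$ is exact. Here $H^0$ is the space of locally constant functions.
\item[(C3)] We have $H^j_c(Y\times[0,\infty))=0$ for all $j$, and $H^j_c(Y\times P)\cong H^j_c(Y)$ if $P$ is a nonempty compact convex set.
\item[(C4)] If $Y$ is an open convex subset of $\R^N$, then $H^j_c(Y)=0$ for $j\ne N$.
\end{itemize}

\begin{lemma}\label{lem:mv}
Let $(U_e)_{e\in E}$ be a finite family of open subsets of a compact connected metric space $\Omega$. For nonempty $F\subseteq E$, let $U_F=\bigcap_{e\in F}U_e$. If $H^{|F|}_c(U_F)=0$ for all nonempty $F$, then every locally constant function on $\Omega\setminus\bigcup_{e\in E}U_e$ is constant.
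\end{lemma}

\begin{proof}
We show, by induction on $|E|$ and for all $j$ at once, that if $H^{j+|F|-1}_c(U_F)=0$ for all nonempty $F$, then $H^j_c(\bigcup_eU_e)=0$. This is clear if $E$ is empty. Otherwise fix $f\in E$ and let $U'=\bigcup_{e\ne f}U_e$. We have $H^j_c(U_f)=0$ by hypothesis and $H^j_c(U')=0$ by induction. Applying induction to the sets $U_e\cap U_f$ with $e\ne f$, and with $j+1$ in place of $j$, gives $H^{j+1}_c(U'\cap U_f)=0$. By (C1), $H^j_c(U'\cup U_f)=0$. The lemma follows from the case $j=1$ and (C2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Lemma~\ref{lem:classical}, $G$ has an $L$-coloring. Let $A$ and $B$ be the parts of $G$, and let $C$ be the union of the lists. For each vertex $v$, let $\Delta_v$ be the simplex of probability vectors $p_v=(p_v(c))_{c\in C}$ supported on $L(v)$, and let $\Omega=\prod_v\Delta_v$. For an edge $e=uv$ and a color $c$, let $U_{e,c}$ be the open set of those $p\in\Omega$ for which
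\begin{equation}\label{eq:bad}
p_u(c)p_v(c)>0\quad\text{and}\quad p_u(c)p_v(c)>p_u(c')p_v(c')\ \text{ for all }c'\ne c.
\end{equation}
For fixed $e$ these sets are pairwise disjoint. Put
\[
U_e=\bigcup_{c\in C}U_{e,c},\qquad X=\Omega\setminus\bigcup_{e\in E(G)}U_e .
\]
An $L$-coloring $\varphi$ defines a point $p^\varphi$ with $p^\varphi_v(\varphi(v))=1$ for all $v$. This point lies in $X$, because all the products in~\eqref{eq:bad} vanish at it.

\begin{claim}\label{cl:connected}
Every locally constant function on $X$ is constant.
\end{claim}

\begin{proof}
Let $F$ be a nonempty set of edges, let $S$ be the set of their ends, and let $N=\sum_{v\in S}(|L(v)|-1)$. By~\eqref{eq:sparse}, $N>|F|$. The set $U_F$ is the disjoint union of the open sets $U_\gamma=\bigcap_{e\in F}U_{e,\gamma(e)}$, where $\gamma$ ranges over the maps $F\to C$. By Lemma~\ref{lem:mv} and (C1), it is enough to show that $H^j_c(U_\gamma)=0$ for $j\ne N$.

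We may assume that $U_\gamma$ is nonempty. Write $U_\gamma=W\times\prod_{v\notin S}\Delta_v$. By (C3), we may work with $W$. For $v\in S$ and $c\in L(v)$, call the pair $(v,c)$ \emph{covered} if $\gamma(e)=c$ for some edge $e\in F$ at $v$. If $(v,c)$ is covered, then $p_v(c)>0$ on $W$. For each $v\in S$, choose a covered pair $(v,c_v)$ and set $z_v(c)=p_v(c)/p_v(c_v)$. The inequalities~\eqref{eq:bad} are homogeneous in each vector $p_v$. Hence the $N$ coordinates $z_v(c)$ with $c\in L(v)\setminus\{c_v\}$ identify $W$ with the subset of $[0,\infty)^N$ on which the same inequalities hold for $z$, where $z_v(c_v)=1$ and $z_v(c)=0$ for $c\notin L(v)$.

Suppose first that some pair $(v,c)$ is not covered. Then the coordinate $\zeta=z_v(c)$ occurs only on the smaller side of inequalities. Let $W'$ be the subset of $W$ on which $\zeta=0$. On $W'$ define the continuous nonnegative function
\[
h=\max_{e=uv\in F}\ \frac{z_u(c)}{z_u(\gamma(e))\,z_v(\gamma(e))},
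\]
the maximum being over the edges of $F$ at $v$. Then $W=\{(w,\zeta):w\in W',\ \zeta\ge0,\ \zeta h(w)<1\}$. The map $(w,\zeta)\mapsto\bigl(w,\zeta/(1-\zeta h(w))\bigr)$ is a homeomorphism from $W$ onto $W'\times[0,\infty)$. By (C3), all the groups $H^j_c(W)$ vanish.

Suppose now that all pairs are covered. Then $W\subseteq(0,\infty)^N$. After taking logarithms, each inequality defining $W$ is either automatic or a strict linear inequality. So $W$ is homeomorphic to an open convex subset of $\R^N$, and (C4) applies.
\end{proof}

\begin{claim}\label{cl:class}
There is a locally constant map $\kappa$ from $X$ to the set of $L$-equivalence classes such that $\kappa(p^\varphi)$ is the class of $\varphi$ for every $L$-coloring $\varphi$.
\end{claim}

\begin{proof}
Let $p\in X$ and $t\in\R^C$. Give color $c$ at vertex $v$ the weight
\[
w_v(c)=\begin{cases}p_v(c)\exp(t_c)&\text{if }v\in A,\\ p_v(c)\exp(-t_c)&\text{if }v\in B.\end{cases}
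\]
Call $t$ \emph{generic for $p$} if the positive weights at each vertex are pairwise distinct. A tie between positive weights of $a$ and $b$ confines $t$ to a hyperplane of the form $t_a-t_b=\text{const}$. So the generic vectors form the complement of a finite arrangement of hyperplanes.

For generic $t$, let $\varphi_{p,t}(v)$ be the color of largest weight at $v$. This color belongs to $L(v)$. Suppose that both ends of an edge $e=uv$ receive color $c$. Then $w_u(c)w_v(c)$ is positive and exceeds $w_u(c')w_v(c')$ for all $c'\ne c$. As $u$ and $v$ lie in different parts, $w_u(c')w_v(c')=p_u(c')p_v(c')$ for every color $c'$. Thus $p\in U_{e,c}$, a contradiction. Hence $\varphi_{p,t}$ is an $L$-coloring.

This coloring is constant on each chamber of the arrangement. Any two chambers are joined by a path that crosses one hyperplane at a time. When a hyperplane $t_a-t_b=\text{const}$ is crossed, only comparisons between the weights of $a$ and $b$ can change. So each vertex keeps its color or switches between $a$ and $b$. By Lemma~\ref{lem:two}, the class of $\varphi_{p,t}$ does not depend on $t$. We define $\kappa(p)$ to be this class. Clearly $\kappa(p^\varphi)$ is the class of $\varphi$.

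Finally, fix $p\in X$ and a vector $t$ that is generic for $p$. For all $(p',t')$ close enough to $(p,t)$, the color of largest weight at each vertex $v$ is still $\varphi_{p,t}(v)$. For any such $p'\in X$, we can choose $t'$ to be generic for $p'$. So $\kappa(p')=\kappa(p)$.
\end{proof}

By Claims~\ref{cl:connected} and~\ref{cl:class}, $\kappa$ is constant. Hence all $L$-colorings are $L$-equivalent.
\end{proof}

Our last lemma lets us use Lemma~\ref{lem:key} inside an arbitrary graph. Cranston and Mahmoud~\cite{CM} proved an extension lemma of this type under the assumption that the reduced lists on $H$ are at least as large as the degrees in $H$. To do without that assumption, we use a two-color variant of the kernel argument for Lemma~\ref{lem:classical}(ii); see~\cite[Remark~2.4]{AT}.

\begin{lemma}\label{lem:extend}
Let $L$ be a list-assignment for a graph $G$, and let $H$ be an induced bipartite subgraph of $G$. For $v\in V(H)$, let $g(v)=|L(v)|-|N(v)\setminus V(H)|$. Suppose that $g(v)\ge1$ for all $v\in V(H)$, and that $\sum_{v\in S}(g(v)-1)>e(S)$ for every $S\subseteq V(H)$ with $e(S)>0$. If $G-H$ is $L$-swappable, then so is $G$.
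\end{lemma}

\begin{proof}
For an $L$-coloring $\varphi$ of $G-H$ and $v\in V(H)$, let $L_\varphi(v)$ be obtained from $L(v)$ by deleting the colors of the neighbors of $v$ in $G-H$. Then $|L_\varphi(v)|\ge g(v)$, so $H$ is $L_\varphi$-swappable by Lemma~\ref{lem:key}. If an $(a,b)$-chain of $H$ can be swapped validly, then $a,b\in L_\varphi(v)$ for all its vertices $v$, so it is also a chain of $G$. Therefore $\varphi$ extends to an $L$-coloring of $G$, and all its extensions are $L$-equivalent.

Now let $\varphi'$ arise from $\varphi$ by an $L$-valid change on an $(a,b)$-chain of $G-H$. It remains to find an extension of $\varphi$ that is $L$-equivalent to an extension of $\varphi'$. For $v\in V(H)$, let $m(v)$ be the number of neighbors of $v$ in $G-H$ that are colored $a$ or $b$. This number is the same for $\varphi$ and $\varphi'$. Set
\[
\nu(v)=\max\bigl\{0,\ |L(v)\cap\{a,b\}|-m(v)\bigr\}.
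\]
Each of $L_\varphi(v)$ and $L_{\varphi'}(v)$ contains at least $\nu(v)$ of the colors $a,b$. Their remaining colors form a common set $M(v)$, and
\[
|M(v)|\ge|L(v)\setminus\{a,b\}|-\bigl(|N(v)\setminus V(H)|-m(v)\bigr)\ge g(v)-\nu(v).
\]

By Lemma~\ref{lem:classical}(i), we can orient $H$ so that $\deg^+(v)\le g(v)-1$ for all $v$. Let $A$ and $B$ be the parts of $H$. For $Z\subseteq A$, let $\beta(Z)$ be the set of vertices $v\in B$ with fewer than $\nu(v)$ out-neighbors in $Z$. For $Z\subseteq B$, define $\alpha(Z)\subseteq A$ in the same way. Both maps reverse inclusion. So $\alpha\circ\beta$ preserves inclusion, and iterating it from the empty set gives a fixed point $Z\subseteq A$. Let $Y=Z\cup\beta(Z)$. A vertex $v$ of $H$ lies in $Y$ if and only if it has fewer than $\nu(v)$ out-neighbors in $Y$.

We apply Lemma~\ref{lem:classical}(ii) three times. In $H[Y]$, each vertex $v$ has out-degree less than $\nu(v)$. So $H[Y]$ can be colored from the lists $L_\varphi(v)\cap\{a,b\}$, and also from the lists $L_{\varphi'}(v)\cap\{a,b\}$. In $H-Y$, each vertex $v$ has out-degree at most $g(v)-1-\nu(v)<|M(v)|$. So $H-Y$ has an $M$-coloring. Combining this coloring with the two colorings of $H[Y]$ gives extensions of $\varphi$ and $\varphi'$. They are $L$-equivalent by Lemma~\ref{lem:two}.
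\end{proof}

\section{Outline of the proof}\label{sec:idea}

The case $q=3$ of Theorem~\ref{thm:main} is folklore and follows from height functions (Claim~\ref{cl:three}). For $q\ge4$, the thresholds come from a count. A line of the box $[n]^d$ has $n$ vertices and meets $n+1$ edges in its own direction. So there are $d+d/n$ edges per vertex, while each vertex has $q-1$ alternative colors. When $q-1>d+d/n$, we can apply Lemma~\ref{lem:key} (Claims~\ref{cl:segments} and~\ref{cl:local}). For large $n$ this inequality reads $q\ge d+2$, and for $n=2$ it reads $q>3d/2+1$.

It then remains to construct boundary conditions in the two ranges where the count fails.
\begin{itemize}
\item[(1)] If $4\le q\le d+1$, a vertex on an edge of the box has enough outside neighbors to reduce its list to two colors. We use this to create a long cycle with exactly two colorings, which no Kempe change connects (Claim~\ref{cl:cycle}). Such lists on a cycle appear in~\cite[Example~1]{CM}; the task here is to realize them by a coloring of the whole lattice.
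\item[(2)] If $d+2\le q\le3d/2+1$, we find a coloring that admits no valid Kempe change in $[2]^d$, although $[2]^d$ has a second coloring (Claim~\ref{cl:cube}). It is obtained by folding a linear coloring of the type used in~\cite{ABCMS} to construct frozen colorings.
\end{itemize}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

A vertex of $\Z^d$ is \emph{even} or \emph{odd} according to the sum of its coordinates. A \emph{segment} of a finite set $\Lambda\subseteq\Z^d$ is a maximal path of $\Lambda$ parallel to a coordinate axis. The definition of $L_x$ makes sense for every assignment $x$ of the $q$ colors to the vertices outside $\Lambda$, and we use it in this generality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the positive statements.

\begin{claim}\label{cl:three}
If $q=3$, then any two members of $\Col(x,[n]^d)$ are joined by recoloring one vertex of $[n]^d$ at a time.
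\end{claim}

\begin{proof}
Take the colors to be the residues modulo $3$. Along each edge, a coloring changes by $+1$ or $-1$. Around a unit square, these increments add up to an even multiple of $3$ of absolute value at most $4$, that is, to $0$. So every coloring is the reduction modulo $3$ of a function $h\colon\Z^d\to\Z$ that changes by $\pm1$ along each edge. The complement of the box is connected, so the functions $h$ and $h'$ for our two colorings can be chosen to agree there. Then $h-h'$ is even everywhere.

Suppose that $h\ne h'$, say $h>h'$ somewhere. Among the vertices where $h>h'$, choose $v$ with $h(v)$ largest. A neighbor $u$ with $h(u)=h(v)+1$ would satisfy $h'(u)\le h'(v)+1<h(u)$, contrary to this choice. So all neighbors of $v$ have value $h(v)-1$, and we may lower $h(v)$ by $2$. This recolors $v$ alone and decreases $\sum|h-h'|$.
\end{proof}

\begin{claim}\label{cl:segments}
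Let $\Lambda\subseteq\Z^d$ be a finite set all of whose segments have at least $s$ vertices, and let $q>d+d/s+1$. Then $\Lambda$ is $L_x$-swappable for every assignment $x$ of colors to the vertices outside $\Lambda$.
\end{claim}

\begin{proof}
Let $S\subseteq\Lambda$ be nonempty, and let $b(S)$ be the number of edges between $S$ and $\Z^d\setminus\Lambda$. Consider a segment $P$ that contains exactly $m$ vertices of $S$. Prolong $P$ by one vertex at each end; the two new vertices lie outside $\Lambda$. The edges of this path that are counted by $e(S)+b(S)$ are those induced by $P\cap S$ and the two new vertices. If $P\not\subseteq S$, these $m+2$ vertices induce a forest with at least two components, and so at most $m$ edges. If $P\subseteq S$, they induce $m+1\le m(1+1/s)$ edges. Summing over all segments in all $d$ directions gives
\[
e(S)+b(S)\le d(1+1/s)|S|<(q-1)|S|.
\]
Hence $\sum_{v\in S}(|L_x(v)|-1)\ge(q-1)|S|-b(S)>e(S)$. In particular, all lists are nonempty. Since $\Lambda$ is bipartite, Lemma~\ref{lem:key} applies.
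\end{proof}

\begin{claim}\label{cl:local}
Let $q\ge d+2$ and $n\ge d+1$. Any two members $\varphi,\psi$ of $\Col(x,[n]^d)$ are joined by at most $Kn^d$ valid Kempe changes, where $K$ depends only on $q$ and $d$, and each chain lies in a translate of $[6d+3]^d$.
\end{claim}

\begin{proof}
Partition $[n]$ into intervals, each with at least $d+1$ and at most $2d+1$ elements. The products of these intervals partition the box into \emph{cells} $P_1,\dots,P_\ell$. Claim~\ref{cl:segments}, with $s=d+1$, applies to every union of cells.

We define colorings $\varphi_0=\varphi,\varphi_1,\dots,\varphi_\ell$ in $\Col(x,[n]^d)$ such that $\varphi_i$ agrees with $\psi$ on $P_1\cup\dots\cup P_i$. Given $\varphi_{i-1}$, let $R$ be the union of the cells $P_j$ with $j>i$ that contain a neighbor of $P_i$. Let $\varphi_i$ agree with $\psi$ on $P_i$ and with $\varphi_{i-1}$ outside $P_i\cup R$. This is proper, because every neighbor of $P_i$ outside $R$ has its color from $\psi$. By Claim~\ref{cl:segments}, we can extend $\varphi_i$ to $R$.

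The colorings $\varphi_{i-1}$ and $\varphi_i$ agree outside $P_i\cup R$. By Claim~\ref{cl:segments} again, they are joined by Kempe changes on chains inside $P_i\cup R$. This set lies in a translate of $[6d+3]^d$, so it has boundedly many colorings, and boundedly many changes suffice. As $\varphi_\ell=\psi$ and $\ell\le n^d$, the claim follows.
\end{proof}

We turn to the two constructions.

\begin{claim}\label{cl:cycle}
Let $4\le q\le d+1$ and $n\ge2$. There are $q$-colorings $x$ and $y\in\Col(x,[n]^d)$ that are not $L_x$-equivalent. Moreover, if $N<n$, then no sequence in $\Col(x,[n]^d)$ whose consecutive terms differ only inside a translate of $[N]^d$ joins $x$ to $y$.
\end{claim}

\begin{proof}
Let $\Lambda=[n]^d$. For $w\in\Z^d$, let $\pi(w)$ be the vertex of $\Lambda$ nearest to $w$, and call the graph distance from $w$ to $\pi(w)$ the \emph{depth} of $w$. A vertex of depth $1$ has exactly one coordinate outside $[n]$, and we call the index of this coordinate its \emph{direction}. Adjacent vertices of depth $1$ have the same direction. Also, adjacent vertices $w,w'$ with $\pi(w)\ne\pi(w')$ have the same depth.

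Let $\Gamma$ be the cycle of length $4(n-1)$ formed by the vertices $v\in\Lambda$ for which $v_3=\dots=v_d=n$ and $(v_1,v_2)$ lies on the boundary of $[n]^2$. Every vertex of $\Gamma$ has a neighbor of depth $1$ in each of the directions $3,\dots,d$, and in at least one of the directions $1$ and $2$.

Let $Q=\{3,\dots,q\}$, so that $2\le|Q|\le d-1$. Choose a surjection $\alpha\colon\{1,\dots,d\}\to Q$ with $\alpha(1)=\alpha(2)$, and let $\beta(k)$ be the successor of $\alpha(k)$ in a fixed cyclic order of $Q$. Define $f_1\colon\Z^d\to\{1,\dots,q\}$ as follows.
\begin{itemize}
\item A vertex of depth $1$ and direction $k$ gets color $\alpha(k)$ if it is even and $\beta(k)$ if it is odd.
\item Every other vertex gets color $1$ if it is even and $2$ if it is odd.
\end{itemize}
Let $f_2$ be obtained from $f_1$ by interchanging $1$ and $2$ on $\Lambda$. Both $f_1$ and $f_2$ are proper. For each vertex of $\Gamma$, the set of colors on its neighbors outside $\Lambda$ is exactly $Q$.

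Fix consecutive vertices $u,u'$ of $\Gamma$, and let $T=\pi^{-1}(\{u,u'\})$. Form $x$ from $f_1$, and $y$ from $f_2$, by interchanging the colors $2$ and $3$ on $T$. To see that $x$ and $y$ are proper, we only need to check the edges with exactly one end in $T$. The ends of such an edge have the same depth. If this depth is $1$, their original colors are distinct elements of $Q$, and the only possible change is from $3$ to $2\notin Q$. Otherwise their original colors are $1$ and $2$, and the only possible change is from $2$ to $3$. So $x$ and $y$ are proper, and they agree outside $\Lambda$.

We have $L_x(u)=L_x(u')=\{1,3\}$, and $L_x(v)=\{1,2\}$ for all other vertices $v$ of $\Gamma$. The path $\Gamma-\{u,u'\}$ has an even number of vertices. It has two $L_x$-colorings, and in each of them exactly one end has color $1$. The neighbor of this end in $\{u,u'\}$ must then have color $3$, and the other vertex of $\{u,u'\}$ must have color $1$. Therefore $\Gamma$ has exactly two $L_x$-colorings, namely the restrictions of $x$ and $y$, and they differ at every vertex.

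Passing from one of them to the other switches $u$ between $1$ and $3$ and switches the vertices of $\Gamma-\{u,u'\}$ between $1$ and $2$. A single Kempe change cannot do this. Neither can a change inside a translate of $[N]^d$ with $N<n$, since such a translate does not contain $\Gamma$. So both kinds of change preserve the coloring of $\Gamma$.
\end{proof}

\begin{claim}\label{cl:cube}
If $d+2\le q\le3d/2+1$, then $[2]^d$ is not $q$-ergodic.
\end{claim}

\begin{proof}
Let $m=q-d-1$, so that $1\le m\le d/2$, and take the colors to be the residues modulo $q$. As $q>2m$, the residues $0,\pm1,\dots,\pm m$ are distinct. There are $q-2m-1=d-m$ other residues; call them $r_{m+1},\dots,r_d$.

We define functions $g_1,\dots,g_d\colon\Z\to\Z/q\Z$. For $i\le m$, let $g_i(t)=it$. For $k>m$, let $g_k(1)=0$, let
\[
g_k(2)=\begin{cases}-(k-m)&\text{if }k\le2m,\\ 1&\text{if }k>2m,\end{cases}
\]
and let $g_k$ increase by $r_k$ with each step away from $\{1,2\}$. Each $g_k$ takes distinct values at consecutive integers. So $x(v)=\sum_{k=1}^dg_k(v_k)$ is a $q$-coloring of $\Z^d$.

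For $v\in[2]^d$ and $i\le m$, let $\varepsilon_i(v)=1$ if $v_i=1$ and $\varepsilon_i(v)=-1$ if $v_i=2$. The vertex $v$ has one neighbor outside $[2]^d$ in each direction. This neighbor has color $x(v)-\varepsilon_i(v)\,i$ in direction $i\le m$, and color $x(v)+r_k$ in direction $k>m$. Consequently,
\[
L_x(v)=\{x(v)\}\cup\{x(v)+\varepsilon_i(v)\,i:1\le i\le m\}.
\]

Fix $i\le m$, and consider a square of $[2]^d$ in the directions $i$ and $m+i$. Let $a_0,a_1,a_2,a_3$ be its vertices with $(v_i,v_{m+i})=(1,1),(2,1),(2,2),(1,2)$, respectively. Their colors are $c,\ c+i,\ c,\ c-i$ for some $c$. In particular,
\begin{equation}\label{eq:rotate}
x(a_j)+\varepsilon_i(a_j)\,i=x(a_{j+1})\qquad(j\in\Z/4\Z).
\end{equation}
A Kempe change that gives $a_0$ or $a_1$ the color in~\eqref{eq:rotate} swaps a $(c,c+i)$-chain containing $a_0,a_1,a_2$. It is not valid, because $c+i\notin L_x(a_2)$. A change that does so for $a_2$ or $a_3$ swaps a $(c,c-i)$-chain containing $a_2,a_3,a_0$. It is not valid, because $c-i\notin L_x(a_0)$. Every color of $L_x(v)\setminus\{x(v)\}$ arises in~\eqref{eq:rotate} for some $i$ and some square through $v$. So $x$ admits no $L_x$-valid Kempe change.

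On the other hand, let $\rho$ be the automorphism of $[2]^d$ that maps $a_j$ to $a_{j+1}$ in every square in the directions $1$ and $m+1$. By~\eqref{eq:rotate}, $x\circ\rho$ is an $L_x$-coloring of $[2]^d$ that differs from $x$.
\end{proof}

We can now put the claims together. A recoloring of a single vertex is a Kempe change, so Claim~\ref{cl:three} settles the case $q=3$. Claim~\ref{cl:cycle} gives the negative assertions of (a), (b) and (c) for $4\le q\le d+1$. Let $q\ge d+2$. Claim~\ref{cl:local} gives (b) and the last assertion of the theorem. It also gives (c) with $N=6d+3$, since for $n\le d$ a single step suffices. If $q\le3d/2+1$, then (a) follows from Claim~\ref{cl:cube}. If $q>3d/2+1$, then $[n]^d$ is $q$-ergodic for $n\ge2$ by Claim~\ref{cl:segments} with $s=2$, and the case $n=1$ is trivial.
\end{proof}

\section{The proofs of Theorems~\ref{thm:orient} and~\ref{thm:mad}}\label{sec:general}

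Both proofs are by induction on the number of vertices, and in both it suffices to find a nonempty subgraph $H$ that satisfies the hypotheses of Lemma~\ref{lem:extend}.

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Let $H$ be a strong component of $D$ that no arc enters. Deleting $H$ changes neither the remaining out-degrees nor the remaining strong components. So $G-H$ is $L$-swappable by induction. A strongly connected digraph without directed odd cycles is bipartite, so $H$ is bipartite.

Let $g$ be as in Lemma~\ref{lem:extend}. All edges between $H$ and $G-H$ are directed away from $H$. Hence $g(v)-1\ge\deg^+_H(v)$ for all $v\in V(H)$, and the inequality is strict for some $v$ if $H$ has at least two vertices. Let $S\subseteq V(H)$ with $e(S)>0$. If $S\ne V(H)$, then some arc of $H$ leaves $S$, and so
\[
\sum_{v\in S}(g(v)-1)\ge\sum_{v\in S}\deg_H^+(v)>e(S).
\]
If $S=V(H)$, then $\sum_{v\in S}(g(v)-1)>\sum_{v\in S}\deg_H^+(v)=e(S)$. Thus Lemma~\ref{lem:extend} applies.
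\end{proof}

In the last proof we pass to a minimal subgraph that satisfies a counting inequality, as Kierstead and Rabern do in~\cite{KR}.

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Let $G$ have $n\ge1$ vertices and $m$ edges, and let all lists of $L$ have size at least $k$. For $S\subseteq V(G)$, put
\[
\sigma(S)=e(S)-\sum_{v\in S}\bigl(\deg_G(v)+1-k\bigr).
\]
Let $V_1,\dots,V_r$ be the classes of an $r$-coloring of $G$. Among the sets $V_i\cup V_j$ with $i<j$, each edge lies in exactly one and each vertex lies in exactly $r-1$. Therefore
\begin{align*}
\sum_{i<j}\sigma(V_i\cup V_j)&=m-(r-1)\bigl(2m-(k-1)n\bigr)\\
&=(r-1)\,n\left(k-1-\frac{2r-3}{2r-2}\cdot\frac{2m}{n}\right)>0 .
\end{align*}
So $G$ has an induced bipartite subgraph $H$ with $\sigma(V(H))>0$. Choose $H$ minimal with this property. Since $\sigma(\emptyset)=0$, the graph $H$ is nonempty.

Let $g$ be as in Lemma~\ref{lem:extend}, so that $g(v)\ge k-\deg_G(v)+\deg_H(v)$. For $S\subseteq V(H)$, the number of edges of $H$ with an end in $S$ is $\sum_{v\in S}\deg_H(v)-e(S)$. Hence, for every nonempty $S\subseteq V(H)$,
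\[
\sum_{v\in S}(g(v)-1)-e(S)\ \ge\ \sigma(V(H))-\sigma(V(H)\setminus S)\ >\ 0,
\]
where the last inequality holds by the minimality of $H$. Taking $S=\{v\}$ also shows that $g(v)\ge1$. The graph $G-H$ is $r$-colorable, and its maximum average degree is at most that of $G$, so it is $L$-swappable by induction. By Lemma~\ref{lem:extend}, $G$ is $L$-swappable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
K.~Adiprasito and A.~Bj\"orner.
Filtered geometric lattices and Lefschetz section theorems over the tropical semiring.
arXiv:1401.7301, 2014.

\bibitem{ABCMS}
N.~Alon, R.~Brice\~no, N.~Chandgotia, A.~Magazinov, and Y.~Spinka.
Mixing properties of colourings of the $\Z^d$ lattice.
\emph{Combin. Probab. Comput.}, 30:360--373, 2021. arXiv:1903.11685.

\bibitem{AT}
N.~Alon and M.~Tarsi.
Colorings and orientations of graphs.
\emph{Combinatorica}, 12:125--134, 1992.

\bibitem{AF}
A.~Andreotti and T.~Frankel.
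The Lefschetz theorem on hyperplane sections.
\emph{Ann. of Math.}, 69:713--717, 1959.

\bibitem{BBFJ}
M.~Bonamy, N.~Bousquet, C.~Feghali, and M.~Johnson.
On a conjecture of Mohar concerning Kempe equivalence of regular graphs.
\emph{J. Combin. Theory Ser. B}, 135:179--199, 2019.

\bibitem{BZ}
P.~Bradshaw and J.~A. Zeng.
Paintability of $r$-chromatic graphs.
arXiv:2403.11888, 2024.

\bibitem{CFM}
D.~Chakraborty, C.~Feghali, and R.~Mahmoud.
Kempe equivalent list colorings revisited.
\emph{J. Graph Theory}, 107:410--418, 2024.

\bibitem{CM}
D.~W. Cranston and R.~Mahmoud.
Kempe equivalent list colorings.
\emph{Combinatorica}, 44:125--153, 2024. arXiv:2112.07439.

\bibitem{FJP}
C.~Feghali, M.~Johnson, and D.~Paulusma.
Kempe equivalence of colourings of cubic graphs.
\emph{European J. Combin.}, 59:1--10, 2017.

\bibitem{hakimi}
S.~L. Hakimi.
On the degrees of the vertices of a directed graph.
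\emph{J. Franklin Inst.}, 279:290--308, 1965.

\bibitem{iversen}
B.~Iversen.
\emph{Cohomology of Sheaves}.
Springer, 1986.

\bibitem{KR}
H.~A. Kierstead and L.~Rabern.
Extracting list colorings from large independent sets.
\emph{J. Graph Theory}, 86:315--328, 2017.

\bibitem{LVM}
M.~Las~Vergnas and H.~Meyniel.
Kempe classes and the Hadwiger conjecture.
\emph{J. Combin. Theory Ser. B}, 31:95--104, 1981.

\bibitem{LSS}
L.~Lov\'asz, M.~Saks, and A.~Schrijver.
Orthogonal representations and connectivity of graphs.
\emph{Linear Algebra Appl.}, 114/115:439--454, 1989.

\bibitem{MS}
D.~Maclagan and B.~Sturmfels.
\emph{Introduction to Tropical Geometry}.
American Mathematical Society, 2015.

\bibitem{mohar}
B.~Mohar.
Kempe equivalence of colorings.
In \emph{Graph Theory in Paris}, pages 287--297. Birkh\"auser, 2007.

\bibitem{wang}
H.~Wang.
Degree-list Kempe equivalence for 3-connected graphs.
arXiv:2610.35701, 2026.

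\bibitem{WSK}
J.-S. Wang, R.~H. Swendsen, and R.~Koteck\'y.
Antiferromagnetic Potts models.
\emph{Phys. Rev. Lett.}, 63:109--112, 1989.

\end{thebibliography}

\end{document}
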